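\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ring}{\mathcal{R}}
\newcommand{\field}{\mathcal{K}}
\newcommand{\gen}{\mathcal{N}}
\newcommand{\positr}{\mathsf{P}}
\newcommand{\ax}{\mathsf{x}}
\newcommand{\ay}{\mathsf{y}}
\newcommand{\eps}{\varepsilon}
\newcommand{\clalg}{\mathsf{A_{clu}}}
\newcommand{\upalg}{\mathsf{A_{up}}}
\newcommand{\algGP}{\mathsf{A_{GPB}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
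\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\GP}{GP}
\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\cok}{Cok}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Trop}{Trop}
\DeclareMathOperator{\Mon}{Mon}

\title{Grassmannian cluster categories and closed positroid varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Jensen--Riordan--Su showed that the category $\GP B$ of a necklace algebra $B$ categorifies the open positroid variety attached to $B$. We prove that the larger category $\CM B$ categorifies the closed positroid variety $\Pi$. A Grassmannian cluster character $\Psi_M$ is nonzero on $\Pi$ exactly when $M\in\CM B$, the generic such modules give a basis of $\CC[\Pi]$, and every cluster monomial of the Grassmannian restricts to zero or to a cluster monomial.

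We then compute the order of vanishing of every $\Psi_M$ along every boundary divisor of $\Pi$. This leads to a superpotential with one summand per divisor, and to a polytopal mirror theorem and a toric degeneration for every positroid variety and every seed.

Finally, we show that the cluster characters of $\GP B$ span the upper cluster algebra with non-inverted frozen variables. An example in $\Gr(5,10)$ shows that this can be larger than the cluster algebra, which corrects one assertion of Jensen--Riordan--Su.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{The category $\CM C$}
Fix $0<k<n$, and put $\ring=\CC[[t]]$ and $\field=\CC((t))$. The Grassmannian $\Gr(k,n)$ and its subvarieties are always replaced by their affine cones. The $\ring$-algebra $C$ of Jensen--King--Su \cite{JKS1} has vertices $\ZZ_n$, arrows $\ax_i\colon i-1\to i$ and $\ay_i\colon i\to i-1$, and relations $\ax\ay=\ay\ax=t$ and $\ax^k=\ay^{n-k}$. The finitely generated $C$-modules that are free over $\ring$ form a Frobenius, stably $2$-Calabi--Yau category $\CM C$.

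The rank one modules $M_I$ are indexed by $k$-sets $I\subseteq[n]$. The arrow $\ax_i$ acts on $M_I$ by $1$ if $i\in I$, and by $t$ otherwise. One has $\Ext^1(M_I,M_J)=0$ exactly when $I$ and $J$ are non-crossing. A cluster character
\[
\Psi\colon \CM C\to\CC[\Gr(k,n)],\qquad \Psi_{M_I}=\Delta_I,
\]
makes $\CM C$ a categorification of Scott's cluster algebra \cite{Scott}.

\subsection{Necklace algebras and positroid varieties}
Let $I_1,\dots,I_n$ be a Grassmann necklace, that is, a cyclic sequence of $k$-sets with $I_i\setminus\{i\}\subseteq I_{i+1}$. Its positroid is $\positr=\{I\colon I_i\le_i I\text{ for all }i\}$, where $\le_i$ is the termwise order starting at $i$. By \cite{KLS1,KLS2}, the ring
\[
\CC[\Pi]=\CC[\Gr(k,n)]/\langle\Delta_I\colon I\notin\positr\rangle
\]
of the \emph{closed positroid variety} $\Pi$ is a normal domain. Inverting the $\Delta_{I_i}$ gives the \emph{open positroid variety} $\Pi^\circ$. Every maximal non-crossing collection $\mathcal S\subseteq\positr$ containing the necklace has $\dim\Pi$ elements \cite{OPS}.

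The necklace is encoded in an order $C\subseteq B\subseteq C[t^{-1}]$ with $Be_{i-1}=M_{I_i}$, which is rigid over $C$ \cite[\S2]{JKS3}. There are full subcategories
\[
\GP B=\{M\in\CM B\colon \Ext^1_B(M,B)=0\}\subseteq\CM B\subseteq\CM C,
\]
and $\GP B$ is Frobenius and stably $2$-Calabi--Yau, with projectives $\add B$.

\subsection{Earlier work}
Jensen--Riordan--Su \cite{JRS} proved that $\GP B$ is a cluster subcategory of $\CM C$. It therefore defines a cluster algebra $\clalg\subseteq\CC[\Gr(k,n)]$, whose frozen variables $\Delta_{I_i}$ are not inverted. Let $\algGP\supseteq\clalg$ be the span of the $\Psi_M$ with $M\in\GP B$. According to \cite[Thm 7.9]{JRS}, we have $\clalg=\algGP$, and restriction gives an injection $\algGP\to\CC[\Pi]$ that becomes an isomorphism when the frozen variables are inverted. This recovers the theorem of Galashin--Lam \cite{GL}. Other categorifications of $\Pi^\circ$ are studied in \cite{Pr,Rio,Wu}. All of these describe the open variety.

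For closed varieties, Lam \cite{Lam} showed that the dual canonical basis is compatible with every $\Pi$, and Chang--Enugandla--Hlavinka \cite{CEH} studied degenerations of $\Pi$ to unions of toric varieties. Rietsch--Williams proved a \emph{polytopal mirror theorem}, which identifies Newton--Okounkov bodies with polytopes cut out by a tropicalised superpotential. They did so for Grassmannians \cite{RW1}, and then for Schubert and skew shaped positroid varieties \cite{RW2}, leaving general positroid varieties to later work. The Grassmannian case was categorified in \cite{JKS3}. General frameworks for such statements, in terms of theta functions, are given in \cite{GHKK,BCMN,CMMM}.

\subsection{Main results}
We first extend the categorification from $\Pi^\circ$ to $\Pi$.

\begin{theorem}[Theorems \ref{thm:res} and \ref{thm:mon}]\label{A}
Let $M\in\CM C$.
\begin{enumerate}
\item $\Psi_M$ is nonzero on $\Pi$ if and only if $M\in\CM B$. In that case $\Psi_M=\Psi_Z/\Psi_P$ on $\Pi^\circ$, for any exact sequence $0\to P\to Z\to M\to0$ with $P\in\add B$ and $Z\in\GP B$.
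\item The characters of the generic modules in $\CM B$ form a basis of $\CC[\Pi]$. Those of the other generic modules form a basis of the ideal of $\Pi$.
\item Every cluster monomial of $\CC[\Gr(k,n)]$ restricts to zero or to a cluster monomial of $\CC[\Pi^\circ]$.
\end{enumerate}
\end{theorem}

In (3), frozen variables may have negative exponents. For Pl\"ucker coordinates, (3) is due to M\'esz\'aros--Musiker--Sherman-Bennett--Vidinas \cite{MMSV}. Related formulas for rank one modules appear in \cite{Pr,Wu}, and the vanishing of $\Psi_M$ for $M\notin\CM B$ is implicit in \cite[\S7]{JRS}. Our proof exhibits $\Pi$ as the centre of a monomial valuation. A second use of this idea describes the boundary of $\Pi$.

\begin{theorem}[Theorems \ref{thm:ord} and \ref{thm:mirror}, Proposition \ref{prop:glue}]\label{B}
Assume that $\dim\Pi\ge2$. For each irreducible component $D$ of $\Pi\setminus\Pi^\circ$ there is an explicit map $P_D\to Z_D$ in $\GP B$ with the following properties.
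\begin{enumerate}
\item For every $M\in\CM B$,
\[
\ord_D\Psi_M=\dim\cok\big(\Hom(Z_D,M)\to\Hom(P_D,M)\big).
\]
\item As $U=\bigoplus_jU_j$ runs through the reachable cluster tilting objects of $\GP B$, the Laurent polynomials
\[
W_D^U=\prod_j y_j^{\ord_D\Psi_{U_j}}\cdot\sum_d\chi\big(\Gr_d\Ext^1(Z_D,U)\big)\,y^d
\]
glue to a regular function $W_D$ on the $\mathcal X$-cluster variety.
\item Given integers $a_D$, the leading exponents in the chart of $U$ of the nonzero $h\in\CC[\Pi^\circ]$ with $\ord_Dh+a_D\ge0$ for all $D$ are exactly the lattice points $g$ with $\Trop W^U_D(g)+a_D\ge0$ for all $D$.
\end{enumerate}
\end{theorem}

So $W=\sum_DW_D$ is a superpotential for $\Pi$, and every seed gives a degeneration of $\Pi$ to a normal toric variety (Corollary \ref{cor:NO}). As in \cite{JKS3}, our leading exponents are $g$-vectors, whereas \cite{RW1,RW2} use network charts. We do not compare $W$ with the Pl\"ucker formula of \cite{RW2}.

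Lastly, we return to $\algGP$. Let $\upalg$ be the upper cluster algebra of $\clalg$, again with non-inverted frozen variables.

\begin{theorem}[Theorems \ref{thm:up} and \ref{thm:ex}, Proposition \ref{prop:onto}]\label{C}
We have the following.
\begin{enumerate}
\item $\algGP=\upalg$.
\item The injection $\algGP\to\CC[\Pi]$ is onto if and only if $\positr$ becomes uniform when its loops and coloops are removed.
\item If $k\ge5$ and $n-k\ge5$, then $\clalg\ne\algGP$ for some positroid of type $(k,n)$.
\end{enumerate}
\end{theorem}

Thus the equality $\clalg=\algGP$ in \cite[Thm 7.9(1)]{JRS} is false as stated, and (1) replaces it. Its proof applies Muller's theorem \cite{Mu}, which needs the frozen variables to be inverted (cf.\ \cite{BMS}). The localised equality is unaffected, and so are the conclusions of \cite{JRS} about $\Pi^\circ$. We do not use \cite[\S7]{JRS}.

\section{Cluster characters and generic modules}

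This section collects the results that we need from \cite{JKS3,JRS}. Unless marked otherwise, $\Hom$ and $\Ext$ are taken over $C$. For $M\in\CM B$ and $Z\in\GP B$ we have $\Ext^1_B(M,Z)=\Ext^1(M,Z)$ by \cite[Prop 2.9]{JKS3}. So $\GP B$ consists of the $M\in\CM B$ with $\Ext^1(B,M)=0$.

\subsection{The cluster structure on $\GP B$}
The modules $M_{\mathcal S}=\bigoplus_{I\in\mathcal S}M_I$ are mutation equivalent cluster tilting objects of $\GP B$ \cite[Prop 6.2]{JRS}. Throughout, $U=\bigoplus_jU_j$ denotes a basic cluster tilting object in their mutation class, and modules lying in some $\add U$ are called \emph{reachable}. A mutable summand $U_j\notin\add B$ has exchange sequences
\begin{equation}\label{eq:exch}
0\to U_j^*\to E_j\to U_j\to0,\qquad 0\to U_j\to F_j\to U_j^*\to0 .
\end{equation}
The quiver of $U$ has no loops at mutable vertices, so $\dim\Ext^1(U_j,U_j^*)=1$. All of this includes the case $B=C$, in which we write $T$ for $U$.

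\begin{proposition}[{\cite[Cor 2.6, Cor 3.4, Prop 3.8, Thm 3.11, Prop 3.14]{JRS}}]\label{prop:JRS}
We have the following.
\begin{enumerate}
\item $M_I\in\CM B$ if and only if $I\in\positr$.
\item Every $M\in\CM B$ has an \emph{approximation sequence} $0\to P\to Z\to M\to0$, with $P\in\add B$ and $Z\in\GP B$.
\item Every $M\in\CM B$ has a \emph{presentation} $0\to U^1\to U^0\to M\to0$, with $U^0,U^1\in\add U$.
\item There is a module $V$, with no nonzero summand in $\CM B$ and with $\Ext^1(V,\GP B)=0$, such that $T=U\oplus V$ is a reachable cluster tilting object of $\CM C$ for every $U$. The sequences \eqref{eq:exch} are exchange sequences of $T$.
\end{enumerate}
\end{proposition}

\subsection{Laurent expansions}
Let $K(U)$ be the lattice with basis $[U_j]$. The \emph{$g$-vector} of $M\in\CM B$ is $g_U(M)=[U^0]-[U^1]$. It is the class of $\Hom(U,M)$, computed by a projective resolution. For $T=U\oplus V$ we have $K(U)\subseteq K(T)$ and $g_U(M)=g_T(M)$. Put
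\[
x_j=x^{[U_j]}=\Psi_{U_j},\qquad \eps_j=[E_j]-[F_j],\qquad \hat y_j=x^{\eps_j}.
\]
By \eqref{eq:exch}, the simple module at a mutable vertex $j$ has class $-\eps_j$.

By \cite[Prop 5.5, Thm 9.11]{JKS3}, the $\eps_j$ are linearly independent, and for every $M\in\CM C$
\begin{equation}\label{eq:CC}
\Psi_M=x^{g_T(M)}\sum_d\chi\big(\Gr_d\Ext^1(T,M)\big)\,\hat y^{\,d}.
\end{equation}
Here $\Gr_d$ is the variety of submodules with dimension vector $d$. If $M\in\GP B$, then $T$ can be replaced by $U$ in this formula, by Proposition \ref{prop:JRS}(4).

Call a translation invariant total order on $K(U)$ \emph{admissible} if all $\eps_j>0$. The \emph{leading exponent} of a Laurent polynomial is its smallest exponent for such an order. For $\Psi_M$ it is the $g$-vector. Any linear form that is non-negative on the $\eps_j$ can be refined to an admissible order.

\subsection{Generic modules}
Each assertion below holds on a dense open subset of each irreducible component of the relevant module varieties. There are only countably many $T$, so one choice of modules serves for all of them.

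\begin{proposition}[{\cite[Cor 10.23, Lem 12.5]{JKS3}, \cite[Prop 4.7]{JRS}}]\label{prop:gen}
There is a set $\gen\subset\CM C$ of \emph{generic modules} whose characters form a basis of $\CC[\Gr(k,n)]$, with the following properties for every $T$. The smallest exponents $g_T(N)$ of the $\Psi_N$ are pairwise distinct, and so are their largest exponents. The two terms of the minimal presentation of each $N$ have no common summand.
\end{proposition}

Put $\gen_B=\gen\cap\CM B$. For $U'=\mu_jU$, let $\phi\colon K(U)\to K(U')$ be the linear map that fixes $[U_l]$ for $l\ne j$ and sends $[U_j]$ to $[E_j]-[U_j^*]$. Define
\begin{equation}\label{eq:trop}
\mu(g)=\phi(g)-\min(0,g_j)\,\eps_j .
\end{equation}
The following is the usual mutation rule (cf.\ \cite{DK,JKS3}).

\begin{lemma}\label{lem:mut}
If $M$ is in $\gen_B$, or is a summand of $U\oplus U_j^*$, then $g_{U'}(M)=\mu(g_U(M))$.
\end{lemma}
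\begin{proof}
Choose a presentation without common summands, put $g=g_U(M)$, and apply $\Hom(U',-)$. If $g_j\ge0$, then $\Ext^1(U',U^1)=0$, and so $g_{U'}(M)=\phi(g)$. If $g_j<0$, then $\Ext^1(U',U^0)=0$, and the additional term $\Ext^1(U',U^1)$ consists of $-g_j$ copies of the simple module at $U_j^*$. That simple module has class $\eps_j$.
\end{proof}

\section{Restriction to closed positroid varieties}

\subsection{A length function}
Let $\iota\colon P\to Z$ be injective with cokernel of finite length, where $P\in\add B$ and $Z\in\GP B$. For $M\in\CM B$, the map $\Hom(Z,M)\to\Hom(P,M)$ is injective, and we put
\[
m(M)=\dim\cok\big(\Hom(Z,M)\to\Hom(P,M)\big).
\]
This is a variant of the invariant $\kappa$ of \cite{JKS2}. Let $m_U$ be the linear form on $K(U)$ with $m_U[U_j]=m(U_j)$.

\begin{lemma}\label{lem:m}
Let $M\in\CM B$ have a presentation $0\to U^1\to U^0\to M\to0$.
\begin{enumerate}
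\item $m(M)=m_U(g_U(M))-\dim\Ker\big(\Ext^1(Z,U^1)\to\Ext^1(Z,U^0)\big)$.
\item If $Z\in\add U$, then $m(M)=m_U(g_U(M))$, and $m_U(\eps_j)$ is the multiplicity of $U_j$ in $Z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $0\to X\to Y\to X'\to0$ be exact in $\CM B$. As $\Hom(P,-)$ keeps it exact, the Snake Lemma gives
\[
m(Y)=m(X)+m(X')+\dim\Ker\big(\Ext^1(Z,X)\to\Ext^1(Z,Y)\big).
\]
This proves (1) and the first claim of (2). Applied to \eqref{eq:exch}, it gives $m(F_j)=m(U_j)+m(U_j^*)$ and $m(E_j)=m(F_j)+\dim\Ext^1(Z,U_j^*)$. This proves the second claim.
\end{proof}

\subsection{The ideal of $\Pi$}
We apply Lemma \ref{lem:m} in $\CM C$, to the inclusion $C\to B$ and to $T=U\oplus V$. Denote the resulting function and linear form by $\delta$ and $\delta_T$. Since $\Hom(B,M)$ is the largest $B$-module contained in $M=\Hom(C,M)$,
\begin{equation}\label{eq:delta}
\delta_T(g_T(M))=\delta(M)\ge0,\quad\text{with equality if and only if } M\in\CM B .
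\end{equation}
Moreover, $\delta_T(\eps_j)$ is the multiplicity of $T_j$ in $B$.

\begin{theorem}\label{thm:res}
We have the following.
\begin{enumerate}
\item $\Psi_M$ is nonzero on $\Pi$ if and only if $M\in\CM B$.
\item The $\Psi_{U_j}$ are algebraically independent on $\Pi$. If $0\to P\to Z\to M\to0$ is an approximation sequence, then on $\Pi$
\begin{equation}\label{eq:res}
\Psi_M=\frac{\Psi_Z}{\Psi_P}=x^{g_U(M)}\sum_d\chi\big(\Gr_d\Ext^1(U,Z)\big)\,\hat y^{\,d}.
\end{equation}
\item The $\Psi_N$ with $N\in\gen_B$ form a basis of $\CC[\Pi]$, with pairwise distinct leading exponents. The $\Psi_N$ with $N\in\gen\setminus\gen_B$ form a basis of the ideal of $\Pi$.
\end{enumerate}
\end{theorem}
\begin{proof}
Grade $\CC[K(T)]$ by $\delta_T$. By \eqref{eq:CC} and \eqref{eq:delta}, every term of $\Psi_M$ has degree at least $\delta(M)$, and the leading term has exactly this degree. So all elements of $\CC[\Gr(k,n)]$ live in non-negative degrees. Taking the part of degree zero is therefore a ring homomorphism
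\[
\theta\colon\CC[\Gr(k,n)]\to\CC[K(T)],
\]
and $\theta(\Psi_M)\ne0$ if and only if $M\in\CM B$.

By Proposition \ref{prop:JRS}(1), $\theta$ factors through $\CC[\Pi]$. Its image contains the variables $x_j$ of $U$, which are algebraically independent and $\dim\Pi$ in number. A proper quotient of the domain $\CC[\Pi]$ has smaller dimension, so $\theta$ is injective on $\CC[\Pi]$. This proves (1) and the first claim of (2).

Now let $M\in\CM B$. Then $\theta(\Psi_M)$ is the part of \eqref{eq:CC} that comes from the submodules of $\Ext^1(T,M)$ vanishing at the summands of $B$. Since $\Ext^1(T,P)=0$, we have $g_T(Z)=g_T(M)+[P]$ and an exact sequence
\[
0\to\Ext^1(T,Z)\to\Ext^1(T,M)\to\Ext^2(T,P)\cong\underline{\Hom}(P,T)^* .
\]
Suppose that $\xi\in\underline{\Hom}(P,T)^*$ satisfies $\xi(u)\neq0$ for some $u\colon P\to T$. Its pullback along $u$ is a nonzero element of $\underline{\Hom}(P,P)^*$. Hence no nonzero submodule of $\Ext^2(T,P)$ vanishes at $B$. On the other hand, $\Ext^1(T,Z)$ does vanish at $B$. So the submodules of $\Ext^1(T,M)$ vanishing at $B$ are exactly the submodules of $\Ext^1(T,Z)=\Ext^1(U,Z)$. This gives \eqref{eq:res}.

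By \eqref{eq:res} and Proposition \ref{prop:gen}, the $\theta(\Psi_N)$ with $N\in\gen_B$ have distinct leading exponents, so they are linearly independent. Together with (1), this proves (3).
\end{proof}

From now on we expand functions on $\Pi$ in $\CC[K(U)]$. By Theorem \ref{thm:res}, the set of leading exponents of $\CC[\Pi]\setminus\{0\}$ is
\begin{equation}\label{eq:Mon}
\Mon_B(U)=\{g_U(M)\colon M\in\CM B\}=\{g_U(N)\colon N\in\gen_B\}.
\end{equation}

\begin{remark}
The proof of (3) applies to any basis of $\CC[\Gr(k,n)]$ whose elements have the form $x^g(1+\sum_{d>0}c_d\hat y^d)$ with distinct $g$. On such elements, $\theta$ is zero or a freezing operator in the sense of Qin \cite{Qin}.
\end{remark}

\subsection{Cluster monomials}
We use the \emph{enough $g$-pairs property} of Cao--Li \cite[\S4]{CL}. Fix a seed, a set $J$ of its mutable vertices, and any cluster monomial $u$. Then there is a seed, obtained from the first by mutations in $J$, and a cluster monomial $u'$ in its variables indexed by $J$, such that the $g$-vectors of $u$ and $u'$ have the same coordinates in $J$.

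\begin{theorem}\label{thm:mon}
Let $M\in\CM B$ be reachable in $\CM C$, with approximation sequence $0\to P\to Z\to M\to0$. Then $Z$ is reachable in $\GP B$. Consequently, every cluster monomial of $\CC[\Gr(k,n)]$ restricts to zero or to a cluster monomial of $\CC[\Pi^\circ]$.
\end{theorem}
\begin{proof}
We have $\Ext^1_B(M,M)\subseteq\Ext^1(M,M)=0$ and $\Ext^1_B(P,M)=0$. So $\Ext^1_B(Z,M)=0$. As $\Ext^1_B(Z,P)=0$, it follows that $Z$ is rigid.

By \eqref{eq:CC} and \cite[Cor 6.3]{FZ4}, the mutable part of $g_T(M)$ is the $g$-vector of the cluster monomial $\Psi_M$, for the exchange matrix with columns $\eps_j$. Take $J$ to be the set of mutable vertices of $U$. By Cao--Li and Proposition \ref{prop:JRS}(4), there is a reachable $Z'\in\GP B$ such that $g_U(Z')$ and $g_U(M)$ agree on $J$. So $Z$ and $Z'$ have the same index in the stable category of $\GP B$. Rigid objects there are determined by their indices \cite[Thm 2.3]{DK}. Hence $Z\cong Z'$ up to summands in $\add B$, and $Z$ is reachable. The last assertion follows from Theorem \ref{thm:res}.
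\end{proof}

\section{Boundary divisors and the superpotential}

In this section $\dim\Pi\ge2$, which only excludes the cone over a point.

\subsection{The module of a boundary divisor}
Let $f\colon\ZZ\to\ZZ$ be the bounded affine permutation of $\Pi$. Thus $f(i+n)=f(i)+n$ and $i\le f(i)\le i+n$, and
\[
I_i=\{f(j)\bmod n\colon j<i\le f(j)\}.
\]
By \cite[Thms 3.16 and 5.9]{KLS1}, the components $D$ of $\Pi\setminus\Pi^\circ$ are the positroid varieties of the bounded Bruhat covers of $f$, and they have codimension one. Such a cover exchanges the values of $f$ at two positions $a,b$ and at their translates, where
\begin{equation}\label{eq:cover}
a<b\le f(a)<f(b)\le a+n,
\end{equation}
and no $c$ with $a<c<b$ satisfies $f(a)<f(c)<f(b)$.

Fix $D$, with necklace $(I'_i)$ and algebra $B'\supseteq B$. For $a<i\le b$, the set $I_i'$ is obtained from $I_i$ by replacing $f(a)$ with $f(b)$. For the other residues $i$ we have $I_i'=I_i$.

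\begin{lemma}\label{lem:L}
The module $L=M_{I_i'}/M_{I_i}$ satisfies $tL=0$, and up to isomorphism it does not depend on $i\in(a,b]$.
\end{lemma}
\begin{proof}
The inclusion $M_{I_i}\subset M_{I'_i}$ is an equality at the vertex $i-1$. So at a vertex $j\in[i,i+n)$, the dimension of $L$ is $|I_i\cap[i,j]|-|I_i'\cap[i,j]|$. This is $1$ for $f(a)\le j<f(b)$ and $0$ otherwise. By \eqref{eq:cover}, the support is a proper arc of $\ZZ_n$.

For $f(a)<j<f(b)$, exactly one of $\ax_j,\ay_j$ is nonzero on $L$. It is $\ax_j$ precisely when $j\in I_i$, that is, when $f^{-1}(j)<i$. Since $f^{-1}(j)\notin[a,b]$, this condition does not depend on $i$.
\end{proof}

Choose $i\in(a,b]$ and an approximation sequence $0\to P\to Z_D\to M_{I_i'}\to0$ over $B$. Rank one modules are reachable in $\CM C$, so $Z_D$ is reachable in $\GP B$ by Theorem \ref{thm:mon}. The kernel $P_D$ of the composite $Z_D\to L$ is an extension of $M_{I_i}\in\add B$ by $P$ in $\CM B$. Hence $P_D\in\add B$, and we have an exact sequence
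\[
0\to P_D\to Z_D\to L\to0 .
\]
Let $m_D$ be the length function of $P_D\to Z_D$. Equivalently, $m_D(M)$ is the rank of the connecting map $\Hom(P_D,M)\to\Ext^1(L,M)$.

\begin{lemma}\label{lem:mD}
Let $M\in\CM B$.
\begin{enumerate}
\item If $m_D(M)=0$, then $M\in\CM B'$.
\item If $M\in\GP B'$, then $m_D(M)=0$.
\item $m_D(M_{I_i})=1$ for $a<i\le b$.
\end{enumerate}
\end{lemma}
\begin{proof}
For each $i\in(a,b]$, there is an exact sequence
\begin{equation}\label{eq:les}
\Hom(M_{I_i'},M)\to\Hom(M_{I_i},M)\xrightarrow{\partial}\Ext^1(L,M)\to\Ext^1(M_{I_i'},M).
\end{equation}

(1) As $\Ext^1(Z_D,M_{I_i})=0$, the map $Z_D\to L$ lifts to $M_{I_i'}$. So $\partial$ factors through the connecting map $\Hom(P_D,M)\to\Ext^1(L,M)$, which is zero. Hence the first map in \eqref{eq:les} is onto for every $i$. Thus every map $B\to M$ extends to $B'$, which means that $M\in\CM B'$.

(2) The first map in \eqref{eq:les} is onto and the last term is zero. So $\Ext^1(L,M)=0$.

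(3) Take $M=M_{I_i}$. Since $\Ext^1(Z_D,M)=0$, we have $m_D(M)=\dim\Ext^1(L,M)$. The last term of \eqref{eq:les} is zero, because $I_i$ and $I_i'$ differ in one element and so are non-crossing. In $\End M=\ring$, the element $t$ extends to $M_{I_i'}$ and the identity does not. So $\dim\Ext^1(L,M)=1$.
\end{proof}

\subsection{Orders of vanishing}

\begin{theorem}\label{thm:ord}
For every $M\in\CM B$, we have $\ord_D\Psi_M=m_D(M)$. Moreover,
\begin{equation}\label{eq:indep}
\ord_D\Big(\sum_{N\in\gen_B}c_N\Psi_N\Big)=\min\{m_D(N)\colon c_N\ne0\}.
\end{equation}
\end{theorem}
\begin{proof}
Choose $U$ with $Z_D\in\add U$. For $h\in\CC[\Pi]$, let $\nu(h)$ be the smallest value of $(m_D)_U$ on an exponent of $h$. This defines an integer valued valuation. By \eqref{eq:res} and Lemma \ref{lem:m}(2), $\nu(\Psi_M)=m_D(M)$. Refining $(m_D)_U$ to an admissible order and using Theorem \ref{thm:res}(3), we see that $\nu$ satisfies \eqref{eq:indep}. So $\nu\ge0$ on $\CC[\Pi]$, and the prime ideal $\mathfrak q=\{\nu>0\}$ is spanned by the $\Psi_N$ with $m_D(N)>0$.

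By Theorem \ref{thm:res} for $B'$, the ideal $\mathfrak p\subset\CC[\Pi]$ of $D$ is spanned by the $\Psi_N$ with $N\in\gen_B\setminus\gen_{B'}$. So $\mathfrak p\subseteq\mathfrak q$, by Lemma \ref{lem:mD}(1). If $N\in\gen_{B'}$, then \eqref{eq:res} for $B'$ gives
\[
\Psi_N\Psi_{P'}-\Psi_{Z'}\in\mathfrak p\subseteq\mathfrak q
\]
for some $P'\in\add B'$ and $Z'\in\GP B'$. By Lemma \ref{lem:mD}(2), $\Psi_{Z'}\notin\mathfrak q$, and so $\Psi_N\notin\mathfrak q$. Therefore $\mathfrak q=\mathfrak p$.

Since $\CC[\Pi]$ is normal, $\CC[\Pi]_{\mathfrak p}$ is a discrete valuation ring. Hence $\nu$ is a positive integer multiple of $\ord_D$. The multiple is $1$, by Lemma \ref{lem:mD}(3).
\end{proof}

\subsection{The superpotential}
Let $K(U)^\vee$ be the dual lattice of $K(U)$, and let $y_j\in\CC[K(U)^\vee]$ be the variable dual to $[U_j]$. The \emph{$\mathcal X$-cluster variety} is glued from the tori $\operatorname{Spec}\CC[K(U)^\vee]$. For $U'=\mu_jU$ and $v\in K(U')^\vee$, the gluing map is
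\[
\mu^*(y^v)=y^{v\circ\phi}\,(1+y_j)^{-v(\eps_j)}.
\]
For a Laurent polynomial $w$ with non-negative coefficients, let $\Trop w(g)$ be the minimum of $v(g)$ over its exponents $v$. Extend this to quotients of such polynomials by subtraction. Then \eqref{eq:trop} gives
\begin{equation}\label{eq:tropmu}
\Trop(\mu^*w)(g)=\Trop w(\mu(g)).
\end{equation}

Define
\[
W_D^U=y^{(m_D)_U}F^U,\qquad F^U=\sum_d\chi\big(\Gr_d\Ext^1(Z_D,U)\big)\,y^d .
\]
Only mutable variables occur in $F^U$. As $\Ext^1(Z_D,U)$ is dual to $\Ext^1(U,Z_D)$, formula \eqref{eq:CC} gives
\begin{equation}\label{eq:F}
\Psi_{Z_D}=x^{\gamma}F^U(\hat y^{-1})\quad\text{for some }\gamma\in K(U).
\end{equation}
The left hand side is a cluster monomial, so $F^U$ has non-negative coefficients \cite{LS}.

\begin{lemma}\label{lem:test}
If $M=U_l$ or $M=U_j^*$, then $\Trop W_D^U(g_U(M))=m_D(M)$.
\end{lemma}
\begin{proof}
The case $M=U_l$ is clear, because $F^U$ is a polynomial with constant term $1$. Let $M=U_j^*$, so that $g=g_U(M)=[F_j]-[U_j]$, and put
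\[
Y_0=\Ker\big(\Ext^1(Z_D,U_j)\to\Ext^1(Z_D,F_j)\big).
\]
By Lemma \ref{lem:m}(1), we have to show that $\Trop F^U(g)=-\dim Y_0$.

View a submodule $Y$ of $\Ext^1(Z_D,U)$ as a functor on $\add U$. Its dimension vector takes the value $\dim Y(F_j)-\dim Y(U_j)\ge-\dim Y_0$ on $g$. Every radical map from $U_j$ in $\add U$ factors through $F_j$. So $Y_0$ is the largest submodule supported at $j$. Its dimension vector therefore occurs in $F^U$ with coefficient $1$, and it attains the bound.
\end{proof}

\begin{proposition}\label{prop:glue}
If $U'=\mu_jU$, then $\mu^*W_D^{U'}=W_D^U$.
\end{proposition}
\begin{proof}
The substitution $p\colon y_l\mapsto\hat y_l^{-1}$, for mutable $l$, is injective, because the $\eps_l$ are linearly independent. By \cite[Prop 3.9]{FZ4}, it sends $\mu^*(y_l')$ to $(\hat y_l')^{-1}$, where primes refer to $U'$. Comparing \eqref{eq:F} for $U$ and $U'$, we get
\[
p(\mu^*F^{U'}/F^U)=x^\gamma/(x')^{\gamma'}.
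\]
The exchange relation reads $x_j'=x^{[E_j]}x_j^{-1}\,p(1+y_j)$. So the right hand side is a Laurent monomial in $x$ times a power of $p(1+y_j)$. Consequently,
\[
\mu^*W_D^{U'}=y^v(1+y_j)^c\,W_D^U
\]
for some $v\in K(U)^\vee$ and $c\in\ZZ$.

Tropicalise this equation and evaluate at $g=g_U(M)$, for an indecomposable summand $M$ of $U\oplus U_j^*$. By \eqref{eq:tropmu}, Lemma \ref{lem:mut}, and Lemma \ref{lem:test} for both $U$ and $U'$, we obtain
\[
m_D(M)=v(g)+c\min(0,g_j)+m_D(M).
\]
The summands of $U$ give $v=0$, and then $M=U_j^*$ gives $c=0$.
\end{proof}

\subsection{The mirror theorem}
We now follow the strategy of \cite{RW1,JKS3}, which is to check an identity in one seed and transport it by mutation. For the general relation between tropical $F$-polynomials and generic presentations, see Fei \cite{Fei}.

\begin{theorem}\label{thm:mirror}
We have the following, for every $U$.
\begin{enumerate}
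\item $\ord_D\Psi_N=\Trop W_D^U(g_U(N))$ for all $N\in\gen_B$.
\item Let $a_D\in\ZZ$ be given for each $D$. The leading exponents of the nonzero $h\in\CC[\Pi^\circ]$ with $\ord_Dh+a_D\ge0$ for all $D$ are exactly the $g\in K(U)$ with $\Trop W_D^U(g)+a_D\ge0$ for all $D$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma \ref{lem:mut}, Proposition \ref{prop:glue} and \eqref{eq:tropmu}, the right hand side does not depend on $U$. Take $U$ with $Z_D\in\add U$. Then $F^U=1$, and the claim follows from Lemma \ref{lem:m}(2) and Theorem \ref{thm:ord}.

(2) Since $F^U$ involves only mutable variables, for $P\in\add B$ we have
\[
\Trop W_D^U(g+[P])=\Trop W_D^U(g)+\ord_D\Psi_P .
\]
Let $h$ have leading exponent $g$, and choose $P$ with $h\Psi_P\in\CC[\Pi]$. The expansion of $h\Psi_P$ in the generic basis involves a module $N$ with $g_U(N)=g+[P]$. By \eqref{eq:indep} and (1), $\ord_Dh\le\Trop W_D^U(g)$ for all $D$. This proves one inclusion.

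Conversely, write any $g\in K(U)$ as $[U^0]-[U^1]$ with $U^0,U^1\in\add U$. Take an exact sequence $0\to U^1\to P\to X\to0$ in $\GP B$ with $P\in\add B$. Then $g+[P]=g_U(U^0\oplus X)$, and by \eqref{eq:Mon} this equals $g_U(N)$ for some $N\in\gen_B$. The function $h=\Psi_N/\Psi_P$ has leading exponent $g$, and $\ord_Dh=\Trop W_D^U(g)$ for all $D$.
\end{proof}

Put $W^U=\sum_DW_D^U$. The \emph{Newton--Okounkov body} of $\Pi$ at $U$ is the closed convex hull of the points $g/r$, where $g$ is the leading exponent of a nonzero element of $\CC[\Pi]$ of degree $r>0$. Extend the rank linearly to $K(U)$.

\begin{corollary}\label{cor:NO}
The Newton--Okounkov body of $\Pi$ at $U$ is the rational polytope
\[
\{g\in K(U)\otimes\mathbb R\colon \rk g=1,\ \Trop W^U(g)\ge0\}.
\]
It is a face of the Newton--Okounkov body of $\Gr(k,n)$ at $U\oplus V$. The variety $\Pi$ has a flat degeneration to the normal toric variety $\operatorname{Spec}\CC[\Mon_B(U)]$, compatible with the gradings.
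\end{corollary}
\begin{proof}
By normality, $\CC[\Pi]$ consists of the $h\in\CC[\Pi^\circ]$ with all $\ord_Dh\ge0$. So Theorem \ref{thm:mirror}(2) shows that $\Mon_B(U)$ is the set of lattice points of the rational polyhedral cone $\{\Trop W^U\ge0\}$. In particular, it is finitely generated and saturated. By \eqref{eq:delta}, it is the face $\delta_T=0$ of $\Mon_C(T)$. The degeneration comes from Anderson's theorem \cite{And} for valuations with finitely generated value semigroup.
\end{proof}

\begin{example}
For $B=C$, the module $L$ is simple, we can take $Z_D$ of rank one, and $m_D(M)$ is the multiplicity of the indecomposable projective $P_D$ in $M$. Then $W$ is the superpotential of \cite[\S1.8]{JKS3}.

For $\Pi=\{\Delta_{23}=0\}\subset\Gr(2,4)$, the necklace is $12,24,34,14$ and $U=B$. The ring $\CC[\Pi]$ has the single relation $\Delta_{13}\Delta_{24}=\Delta_{12}\Delta_{34}$. There are five boundary divisors, and
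\[
W=y_{14}+y_{12}+y_{34}+y_{12}y_{24}+y_{24}y_{34}.
\]
The monoid $\Mon_B(U)$ is generated by the four basis vectors together with $g_U(M_{13})=[M_{12}]+[M_{34}]-[M_{24}]$.
\end{example}

\section{Cluster algebras with non-inverted frozen variables}

\subsection{The upper cluster algebra}
The algebra $\upalg$ consists of the rational functions on $\Gr(k,n)$ that lie in $\CC[K(U)]$ for every $U$ and have no negative powers of the frozen variables.

\begin{theorem}\label{thm:up}
For every $U$, we have $\algGP=\CC[\Gr(k,n)]\cap\CC[K(U)]=\upalg$.
\end{theorem}
\begin{proof}
We know from \eqref{eq:CC} that $\algGP\subseteq\CC[K(U)]$. Conversely, let $h=\sum_{N\in\gen}c_N\Psi_N$ lie in $\CC[K(U)]$, so that all its terms have $\delta_T$-degree zero. The largest exponent of $\Psi_N$ is $g_T(N)+\sum_j\dim\Ext^1(T_j,N)\,\eps_j$, and its degree is
\[
\delta(N)+\dim\Ext^1(B,N).
\]
These exponents are distinct. Using an admissible order that refines $\delta_T$, we see that both numbers vanish whenever $c_N\ne0$. Thus $N\in\GP B$, which proves the first equality.

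Next, let $U_j\in\add B$. We claim that no nonzero polynomial $q$ in the other variables of $U$ is divisible by $x_j$ in $\CC[\Gr(k,n)]$. If $U_j$ is projective over $C$, this holds because elements of $\CC[\Gr(k,n)]$ are polynomial in its frozen variables in every chart \cite[Prop 11.2]{FZ2}. Otherwise $U_j$ is mutable in $T$. If $q/x_j$ were Laurent in the chart $\mu_jT$, then $1+\hat y_j$ would divide $q$ there. This is impossible, because $\delta_T(\eps_j)>0$ shows that $\hat y_j$ involves a variable of $V$, while $q$ involves none.

Now write a nonzero $h\in\algGP$ as $x_j^c\,h_0/u$. Here $u$ is a monomial in the other variables of $U$, and $h_0$ is a polynomial with $q=h_0|_{x_j=0}\neq0$. If $c<0$, then $x_j$ divides $h_0$, and hence $q$, in $\CC[\Gr(k,n)]$. So $c\ge0$, and $\algGP\subseteq\upalg$.

Finally, let $h\in\upalg$. We use the starfish argument of \cite{FP}, with $U=M_{\mathcal S}$. The ring $\CC[\Gr(k,n)]$ is factorial, and its Pl\"ucker coordinates are prime, having degree one. So $h$ can only have poles along the mutable $x_j$. The denominator of $h$ in the chart $\mu_jU$ is a monomial in $x_j'$ and in primes different from $x_j$. Also $x_j$ does not divide $x_j'$, since $x_j'/x_j=(x_j')^2/(x^{[E_j]}+x^{[F_j]})$ is not Laurent in the chart $\mu_jT$. Hence $h$ has no poles, and $h\in\algGP$ by the first equality.
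\end{proof}

\subsection{The image in $\CC[\Pi]$}

\begin{proposition}\label{prop:onto}
The injection $\algGP\to\CC[\Pi]$ is onto if and only if $\positr$ becomes uniform when its loops and coloops are removed.
\end{proposition}
\begin{proof}
The ring $\CC[\Pi]$ is generated by the $\Delta_I$ with $I\in\positr$, and these have distinct torus weights. So the map is onto exactly when every such $M_I$ lies in $\GP B$, that is, when no $I\in\positr$ crosses a member of the necklace. Loops and coloops do not affect crossing, so we may assume that $i<f(i)<i+n$ for all $i$.

If $f$ is increasing, then $\positr$ is uniform and $B=C$. Otherwise $a<a+1<c<d<a+n$ for some $a$, where $c=f(a+1)$ and $d=f(a)$. Then, for some set $S$,
\[
I_a=S\cup\{a,a+1\},\qquad I_{a+1}=S\cup\{a+1,d\},\qquad I_{a+2}=S\cup\{c,d\}.
\]
The set $S\cup\{a+1,c\}$ is not in $\positr$, as it is smaller than $I_{a+1}$ for $\le_{a+1}$. For $J=S\cup\{a,c\}$, the three-term Pl\"ucker relation therefore gives $\Delta_J\Delta_{I_{a+1}}=\Delta_{I_a}\Delta_{I_{a+2}}\ne0$ on $\Pi$. So $J\in\positr$, and $J$ crosses $I_{a+1}$.
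\end{proof}

\subsection{An example in $\Gr(5,10)$}
Write $0$ for $10$, and let $B$ be the algebra of the necklace
\begin{equation}\label{eq:neck}
\begin{gathered}
12345,\quad 23457,\quad 34567,\quad 45670,\quad 56790,\\
67890,\quad 27890,\quad 12890,\quad 12590,\quad 12450.
\end{gathered}
\end{equation}
Divide $[10]$ into the \emph{blocks} $12,\ 345,\ 67,\ 890$. Let $J=\{1,3,4,6,8,9\}$ be the set of $j$ such that $j$ and $j+1$ lie in the same block, and let $S_j$ be the simple $C$-module at $j$.

For $M\in\CM C$, we have $\Ext^1(S_j,M)\ne0$ exactly when $M$ can be enlarged inside $M[t^{-1}]$ at the vertex $j$ alone. For $M_I$ this means that $j\in I$ and $j+1\notin I$.

\begin{lemma}\label{lem:block}
$\GP B=\{M\in\CM C\colon\Ext^1(S_j,M)=0\text{ for all }j\in J\}$.
\end{lemma}
\begin{proof}
Each $I_i$ is a union of final segments of blocks, so $B$ lies in the right hand side. Any $M\in\GP B$ embeds in some $P\in\add B$ with torsion free cokernel. Then $\Ext^1(S_j,M)\subseteq\Ext^1(S_j,P)=0$.

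Conversely, $I_i$ and the interval $[i,i+4]$ agree on the block of $i$, and they meet every block in the same number of elements. So all composition factors of $B/C$ are $S_j$ with $j\in J$. If $M$ lies in the right hand side, then $\Ext^1(B/C,M)=0$. Hence $\Hom(B,M)=M$ and $\Ext^1(B,M)=0$.
\end{proof}

By \eqref{eq:CC}, $\Psi_M$ is homogeneous for the torus action, and its $i$th weight is $\rk M-\dim\cok\ax_i$. We study the weight $\mathbf 1=(1,\dots,1)$. Use the maps $\ax_i$ to identify the spaces $e_iM[t^{-1}]$. A module of weight $\mathbf 1$ then becomes a chain of lattices
\[
\cdots\subset L_0\subset L_1\subset\cdots\subset\field^2,\qquad \dim L_i/L_{i-1}=1,\qquad L_{i+10}=t^{-5}L_i,
\]
and every such chain is a module. The classes $p_i=[L_i]$ form a closed walk of length $10$ in the Bruhat--Tits tree (cf.\ \cite{FKK}). We have $\Ext^1(S_j,M)\ne0$ exactly when $p_{j-1}=p_{j+1}$, in which case we say that the walk \emph{turns} at $j$. By Lemma \ref{lem:block}, $M\in\GP B$ if and only if the walk turns only at times in $\{0,2,5,7\}$.

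\begin{lemma}\label{lem:norigid}
No indecomposable rigid module in $\GP B$ has weight $\mathbf 1$.
\end{lemma}
\begin{proof}
Let $M\in\GP B$ be rigid of weight $\mathbf 1$. Suppose that $p_a=p_b$ with $a<b<a+10$, and put
\[
\mathcal E_1=\bigcap_{a\le i\le b}\End_\ring L_i,\qquad \mathcal E_2=\bigcap_{b\le i\le a+10}\End_\ring L_i .
\]
For $X\in\End_\ring L_a$, consider the lattices $\{(u+Xv,v)\colon u,v\in L_i\}$ for $a\le i\le b$, and $L_i\oplus L_i$ for $b\le i\le a+10$. They match at $a$ and $b$, and so they define an extension of $M$ by itself. A splitting has the form $v\mapsto(Yv,v)$, with $Y-X\in\mathcal E_1$ and $Y\in\mathcal E_2$. So rigidity gives
\begin{equation}\label{eq:bend}
\End_\ring L_a=\mathcal E_1+\mathcal E_2 .
\end{equation}

If the walk used the same oriented edge at two times $a$ and $b$, then $\mathcal E_1$ and $\mathcal E_2$ would preserve a common line in $L_a/tL_a$, contrary to \eqref{eq:bend}. So the walk goes once around a subtree with five edges, and it turns exactly at the leaves. There are at most four of these.

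If there are three leaves, then the subtree has three nonempty legs of total length $5$, and consecutive turning times differ by at most $4$. But any three of the times $0,2,5,7$ leave a gap of $5$. So this case does not occur.

If there are four leaves, then the gaps are $2,3,2,3$ in cyclic order. A subtree with a four-valent vertex would give $2,2,3,3$. So there are two adjacent trivalent vertices $u$ and $v$. Choose $p_a=p_b=u$ so that the walk visits the two leaves at $u$ between times $a$ and $b$. The image of $\mathcal E_1$ in $\End(L_a/tL_a)$ preserves two lines, so it has dimension at most $2$. An element of $\mathcal E_2$ preserves three lines in the reduction of the lattice at $v$. So its characteristic polynomial modulo $t$ has a double root. It also preserves the line of $L_a/tL_a$ that corresponds to $v$. Hence the image of $\mathcal E_2$ has dimension at most $2$ as well. Both images contain the identity, so their sum has dimension at most $3$, contrary to \eqref{eq:bend}.

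Thus the subtree is a path. Then the $L_i$ have a common adapted basis, and $M$ is decomposable.
\end{proof}

\begin{theorem}\label{thm:ex}
For the necklace \eqref{eq:neck}, we have $\clalg\ne\algGP$. The same holds for some positroid of type $(k,n)$ whenever $k\ge5$ and $n-k\ge5$.
\end{theorem}
\begin{proof}
The cluster variables of $\clalg$ are characters of indecomposable rigid modules in $\GP B$. By Lemma \ref{lem:norigid}, the part of $\clalg$ of weight $\mathbf 1$ is spanned by the products $\Delta_I\Delta_{[10]\setminus I}$ with both modules in $\GP B$. By Lemma \ref{lem:block}, $I$ is then a union of blocks. So this part is spanned by
\[
\Delta_{12345}\Delta_{67890}\qquad\text{and}\qquad\Delta_{34567}\Delta_{12890}.
\]

Take adjacent vertices $u,v$ of the tree, two further neighbours $p_0,p_2$ of $u$, and two further neighbours $p_5,p_7$ of $v$. The walk
\[
p_0,\ u,\ p_2,\ u,\ v,\ p_5,\ v,\ p_7,\ v,\ u,\ p_0
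\]
defines a module $H\in\GP B$ of weight $\mathbf 1$.

Consider the necklace with first term $12346$, third term $34568$, and intervals as its other terms. Let $B''$ and $\Pi''$ be its algebra and its variety. Both products above vanish on $\Pi''$. A chain of lattices is a $B''$-module exactly when $L_0\subseteq tL_5$ and $L_2\subseteq tL_7$. These inclusions hold for $H$, because $L_5/L_0$ and $L_7/L_2$ have length $5$, while the corresponding vertices are at distance $3$. By Theorem \ref{thm:res}, $\Psi_H$ is nonzero on $\Pi''$. Hence $\Psi_H\in\algGP\setminus\clalg$.

For larger $(k,n)$, add $k-5$ coloops and $n-k-5$ loops. This does not change the quiver of a plabic graph. By \cite[Thm 6.5]{JRS} and Theorem \ref{thm:up}, that quiver determines the pair $\clalg\subseteq\algGP$.
\end{proof}

\begin{remark}
If $\min(k,n-k)\le2$, then every indecomposable module has rank one, and so $\clalg=\algGP$. We do not know whether equality can fail when $\min(k,n-k)$ is $3$ or $4$.
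\end{remark}

\end{document}
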